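\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\D}{\partial}
\newcommand{\dF}{\langle dF\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Actions as complete symplectic invariants]{Action variables as complete symplectic invariants for degenerate singularities of smooth and analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the action variables determine an integrable Hamiltonian system near a singular orbit or fiber. We prove that they do so under two conditions on the fibration, for any number of degrees of freedom and any corank, in both the smooth and the real-analytic category. The conditions hold for compact fibers with versally unfolded corank-one singularities, for those containing a parabolic orbit with resonance, and for their products. Neither condition can be omitted.
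\end{abstract}

\maketitle

\section{Introduction}

Let $F=(F_1,\dots,F_n)$ be an integrable system on a symplectic manifold $(M^{2n},\Omega)$, so that the $F_j$ commute and $dF$ has rank $n$ on a dense set. The connected components of the levels of $F$ are the fibers of a singular Lagrangian fibration. Compact regular fibers are Liouville tori, and integrating a primitive of $\Omega$ over their cycles gives the action variables. Every fiberwise symplectomorphism preserves the actions. We are interested in the converse, either near a compact singular orbit (the local problem) or near a compact singular fiber (the semi-local problem).

Bolsinov, Matveev, Miranda and Tabachnikov asked under which assumptions this converse holds \cite[Question 2.1]{BMMT}. They also posed the question for the stable rank-one singularities found by Kalashnikov \cite{Kal}, the parabolic orbits with resonances \cite[Problem 2.4]{BMMT}.

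The classical positive results concern toric systems \cite{Del}, Morse functions on surfaces \cite{CV,DMT} and focus-focus fibers \cite{VN}. The first degenerate case was settled by Bolsinov, Guglielmi and Kudryavtseva \cite{BGK}, who treated real-analytic parabolic orbits and cuspidal tori. Kudryavtseva and Martynchuk \cite{KM} extended this to the $C^\infty$ category and to flaps. In the analytic category, Kudryavtseva \cite{Ku25} classified the universal unfoldings of $A_n$ singularities; her paper also surveys the analytic results of Kudryavtseva and Oshemkov on non-degenerate fibers. On the other hand, the action does not determine the system $H=x^2+y^{2\ell}$, $\ell\ge2$, with one degree of freedom; see Martynchuk and V\~u Ng\d{o}c \cite{MV}, who credit the analytic examples to Guglielmi. To our knowledge, no unfolded degenerate orbit other than the parabolic one has been treated in the smooth category.

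Our main result (Theorems \ref{th:smooth} and \ref{th:an}) does not depend on a list of normal forms. Informally, it reads as follows.

\smallskip
{\it Suppose that every codimension-two component of the complex critical set of $F$ contains enough non-degenerate real points that are elliptic or have a homoclinic loop, and that the cycles of singular fibers are generated by limits of regular cycles. Then two symplectic forms with the same actions are related by a diffeomorphism preserving $F$.}
\smallskip

In Section \ref{sec:ex} we verify these conditions for three classes of smooth or analytic systems. The first consists of all parabolic orbits with resonances. This answers Problem 2.4 of \cite{BMMT} in the form in which it is posed there for two symplectic structures. The answer is positive near the fiber. It is also positive near the orbit, with exactly one exception, which occurs only in the smooth category (Theorem \ref{th:kal}). The second class consists of compact fibers with versally unfolded corank-one singularities of any finite multiplicity (Theorem \ref{th:versal}). The third consists of products of these with each other and with focus-focus fibers, so that the corank is arbitrary. Cuspidal tori belong to the first two classes.

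As in \cite[Theorem 6.1]{BGK}, we assume that the two fibrations have been identified by a diffeomorphism. We do not try to recover this diffeomorphism from the affine structure on the base.

The reduction to a linear equation and the use of extension across codimension two come from \cite{BGK}; see also \cite{CV,KM}. The sequences of forms in Section \ref{sec:prol} are the Godbillon--Vey sequences used by Malgrange \cite{Ma76,Ma77} in the holomorphic setting. The main new step is to construct them from real actions and to sum them in the smooth category.

\section{Definition of simple points. Reduction to a linear problem}

A {\it loop} is a piecewise smooth closed curve. We call it {\it regular} if it lies in a fiber and consists of regular points of $F$. Such a loop can be moved into every nearby level. We write $\dF$ for the set of forms $\sum_j dF_j\wedge\theta_j$.

Let the $F_j$ commute with respect to two symplectic forms $\Omega$ and $\wt\Omega$ on $M$. We say that these forms have the {\it same actions} if
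\begin{equation}\label{eq:same}
\Omega-\wt\Omega=d\beta,\qquad \oint_\gamma\beta=0\quad\text{for every regular loop }\gamma .
\end{equation}
If the fibers are compact, then by continuity and Sard's theorem it suffices to check this on Liouville tori. Throughout, $\Lambda$ is a compact fiber or a compact orbit of both systems.

\begin{defn}\label{def:simple}
Suppose that $F=(\lambda,c)$ in smooth coordinates $(x,y,\lambda,\varphi)$ centered at a point $q$, ranging over a product of balls, and in suitable smooth coordinates centered at $F(q)$. We call $q$
\begin{itemize}
\item {\it elliptic} if $c=x^2+y^2$, with $x,y\in\R$ and $\lambda,\varphi\in\R^{n-1}$;
\item {\it hyperbolic} if $c=xy$, with $x,y\in\R$ and $\lambda,\varphi\in\R^{n-1}$;
\item {\it focus-focus} if $c=xy$, with $x,y\in\mathbb C$ and $\lambda,\varphi\in\R^{n-2}$.
\end{itemize}
The point is {\it simple} if it is elliptic, or if it is of one of the other two types and has a {\it homoclinic path}. This means a path of regular points of the fiber joining $\{\lambda=y=0,\ x\ne0\}$ to $\{\lambda=x=0,\ y\ne0\}$.
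\end{defn}

An {\it analytic chart} is a smooth chart on $M$ in which $F$ is real-analytic. Different analytic charts need not be analytically related, and we may change the coordinates on $\R^n$ once at the outset. In an analytic chart, $S$ denotes the critical set of the holomorphic extension of $F$.

\begin{defn}
Condition (A) holds at a point $p$ of an analytic chart if the germ $S_p$ has codimension at least $2$, and each of its irreducible components of codimension $2$ contains simple points arbitrarily close to $p$ (the point $p$ itself is allowed). It holds on $M$ if $M$ is covered by analytic charts at all of whose points it holds.

Condition (B) holds for a subset $X$ of a fiber if the following is true for every neighborhood $U$ of $X$. If $\theta$ is a smooth 1-form on $U$ with $d\theta\in\dF$ whose integrals over regular loops vanish, then so do its integrals over all loops in $X$.
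\end{defn}

Neither condition involves a symplectic form. By Stokes' theorem, (B) holds whenever every loop in $X$ is homologous in $X$, by a piecewise smooth real chain, to a linear combination of limits of regular loops of bounded length.

The following statement reduces our problem to the linear equation
\begin{equation}\label{eq:lin}
\beta=du+\sum_j v_j\,dF_j .
\end{equation}

\begin{proposition}\label{prop:shift}
If \eqref{eq:lin} has a smooth (analytic) solution near $\Lambda$, then there is a smooth (analytic) diffeomorphism $\Phi$ between neighborhoods of $\Lambda$ which keeps each point in its fiber and satisfies $\Phi^*\wt\Omega=\Omega$.
\end{proposition}

\begin{proof}
Let $\sigma^t$, $t\in\R^n$, be the joint flow of the fields $X_j$ defined by $i_{X_j}\wt\Omega=-dF_j$. Put $\Phi(z)=\sigma^{-v(z)}(z)$. Since the flow preserves $\wt\Omega$ and $F$,
$$
\Phi^*\wt\Omega=\wt\Omega+\sum dv_j\wedge dF_j=\Omega .
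$$
In particular, $\Phi$ is a local diffeomorphism. It maps each orbit in $\Lambda$ to itself. On the universal cover $\R^k$ of this orbit it lifts to a local diffeomorphism which commutes with deck translations and is at bounded distance from the identity. The lift is proper, hence bijective. So $\Phi$ is bijective on the compact set $\Lambda$, and therefore injective near it.
\end{proof}

\section{Formal solution at a simple point}

We call $\beta$ {\it formally exact} at $q$ if \eqref{eq:lin} can be solved in formal power series at $q$. This does not depend on the coordinates on $M$ or $\R^n$.

Let $\OO_p$ and $\wh\OO_p$ be the rings of convergent and formal real power series at a point $p$ of an analytic chart. Let $E^r_k$ be the $\OO_p$-module of families $(\delta_I)$ of analytic $r$-forms, indexed by the multi-indices $I\in\Z^n_{\ge0}$ with $|I|=k$. Define
$$
D:E^r_{k+1}\to E^{r+1}_k,\qquad (D\delta)_I=\sum_j dF_j\wedge\delta_{I+e_j}.
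$$

\begin{lemma}\label{lem:exact}
If $\operatorname{codim}S_p\ge2$, then for every $k\ge0$ the sequence
$$
0\to E^0_{k+2}\to E^1_{k+1}\to E^2_k
$$
is exact. Moreover, a 1-form $\delta$ with $\delta\wedge dF_1\wedge\dots\wedge dF_n=0$ belongs to $\dF$. The same holds for formal forms.
\end{lemma}

\begin{proof}
Let $\delta\in E^1_{k+1}$ and $D\delta=0$. At a regular point, complete the $dF_j$ to a basis of 1-forms. We find that $\delta_J=\sum_j a_{J,j}\,dF_j$, with $a_{I+e_i,j}=a_{I+e_j,i}$. So $a_{J,j}$ depends only on $J+e_j$, and $\delta=Ds$ for a unique $s$. Thus $s$ is holomorphic outside $S$, and it extends across $S$ by Riemann's second extension theorem. The second assertion is proved in the same way. The formal versions follow because $\wh\OO_p$ is flat over $\OO_p$.
\end{proof}

The next proof uses the logarithmic asymptotics of actions, as in \cite{DMT,VN}.

\begin{proposition}\label{prop:simple}
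A smooth 1-form $\beta$ with zero integrals over regular loops is formally exact at every regular point and at every simple point.
\end{proposition}

\begin{proof}
The form $\beta$ is closed on the regular part of each fiber, so
$$
d\beta\wedge dF_1\wedge\dots\wedge dF_n=0 .
$$
At a regular point we apply the Poincar\'e lemma with parameters. At a simple point we use the coordinates of Definition \ref{def:simple}, and denote by $\mathcal E$ the space of formally exact forms.

Let $Y$ be a diagonal linear vector field with integer eigenvalues and $YF=0$. By Lemma \ref{lem:exact}, $i_Yd\beta\in\dF$ formally, so $L_Y\beta\in\mathcal E$. Both $d$ and multiplication by $dF_j$ preserve the weights of $Y$. Dividing the components of non-zero weight by their weights, we see that $\beta$ is congruent modulo $\mathcal E$ to its component of weight zero.

Apply this to $\sum\varphi_i\D_{\varphi_i}$ and then to $x\D_x-y\D_y$. In the focus-focus case use the conjugate field as well, and in the elliptic case use the coordinates $x\pm iy$. Since $y\,dx=d(xy)-x\,dy$, we obtain modulo $\mathcal E$
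$$
\beta\equiv f\,(x\,dy-y\,dx)\quad\text{(elliptic case)},\qquad \beta\equiv\Re(f\,x\,dy)\quad\text{(other cases)}.
$$
Here $f$ is a formal series in the components of $F$, with complex coefficients in the focus-focus case. By Borel's lemma, $\beta$ is the sum of such a form with smooth $f$, a smooth form as in \eqref{eq:lin}, and a form $\beta'$ flat at $q$. We must show that $f$ is flat.

In the elliptic case, integration over the circle $x^2+y^2=c$ gives $2\pi cf=O((|\lambda|+\sqrt c)^\infty)$, and we are done.

In the other cases, we may extend the homoclinic path and rescale the coordinates so that the path runs from $(x,y)=(1,0)$ to $(0,1)$, with $\varphi=0$. Deform it to a path from $(1,c)$ to $(c,1)$ in the level $F=(\lambda,c)$. The integral of $\beta$ over this path is smooth in $(\lambda,c)$.

Now let $(\lambda,c)=s(\lambda_0,c_0)$, where $s\to+0$ and $c_0\ne0$ (take $c_0>0$ in the hyperbolic case). Close the path to a regular loop inside $\{xy=c,\ \varphi=0\}$ as follows. Decrease the real coordinate $y$ from $1$ to $\sqrt{|c|}$, rotate $x$ and $y$ until $x>0$, and then increase $x$ to $1$. On this closing arc, $du$ contributes a smooth function of $s$, and $\Re(fx\,dy)$ contributes $\Re(fc\log c)$.

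The contribution of $\beta'$ has an asymptotic expansion in non-negative integer powers of $s$. Indeed, the rotation contributes $O(s^\infty)$. On the first part of the arc, expand $\beta'$ in $x$ and $\lambda$ to order $N$ and substitute $x=c/y$. The remainder is $O(s^{N/2})$. The other terms have the form $s^k\int_{\sqrt{|c|}}^1a(y)\,dy$ with $a$ flat at $0$, and such an integral is a constant up to $O(s^\infty)$. The last part of the arc is treated symmetrically.

The total integral is zero, so the coefficient $\Re(fc)$ of $\log s$ is $O(s^\infty)$ on each of these rays. Hence $\Re(fc)$ is flat, which settles the hyperbolic case. In the focus-focus case, integration over the loop $(e^{-it}x,e^{it}y)$ with $|x|=|y|$ shows that $\Im(fc)$ is flat too.
\end{proof}

\section{Prolongation to degenerate points}\label{sec:prol}

A {\it prolongation} of $\beta$ is a family of 1-forms $\beta_I$, $I\in\Z^n_{\ge0}$, such that
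\begin{equation}\label{eq:GV}
\beta_0=\beta,\qquad d\beta_I=\sum_j dF_j\wedge\beta_{I+e_j}.
\end{equation}
Given a prolongation, consider the following series of 1-forms in $z\in M$, with parameter $b\in\R^n$:
\begin{equation}\label{eq:alpha}
\sum_I\frac{(b-F(z))^I}{I!}\,\beta_I(z).
\end{equation}
Relations \eqref{eq:GV} say exactly that this series is closed with respect to $z$.

If $\gamma_b\subset F^{-1}(b)$ is a smooth family of regular loops, then \eqref{eq:GV} gives
$$
\frac{\D}{\D b_j}\oint_{\gamma_b}\beta_I=\oint_{\gamma_b}\beta_{I+e_j}.
$$
So if $\beta$ has zero integrals over regular loops, the same is true of all the $\beta_I$.

\begin{proposition}\label{prop:prol}
Let $\beta$ have zero integrals over regular loops.
\begin{itemize}
\item[(i)] If {\rm(A)} holds on $M$, then $\beta$ has a smooth prolongation on $M$.
\item[(ii)] If {\rm(A)} holds at $p$ and $\beta$ is analytic in the same chart, then $\beta$ is formally exact at $p$.
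\end{itemize}
\end{proposition}

\begin{proof}
Suppose the $\beta_I$ have been constructed for $|I|\le k$. We have to solve the linear system
\begin{equation}\label{eq:step}
D(\beta_J)_{|J|=k+1}=(d\beta_I)_{|I|=k}.
\end{equation}
Let $Z$ be the set of regular and simple points.

We first show that \eqref{eq:step} is formally solvable at each $q\in Z$. We claim that there are formal series $u_I$ at $q$, $|I|\le k+1$, with
\begin{equation}\label{eq:uI}
\beta_I=du_I-\sum_j u_{I+e_j}\,dF_j\qquad(|I|\le k).
\end{equation}
For $k=0$ this is Proposition \ref{prop:simple}. If \eqref{eq:uI} holds for some $k$, then differentiating it shows that $(du_J)_{|J|=k+1}$ solves \eqref{eq:step} formally. By Lemma \ref{lem:exact}, any other solution differs from this one by an element of the formal image of $D$. This gives \eqref{eq:uI} for $k+1$, and the claim follows by induction.

Next, the obstruction to solving \eqref{eq:step} near a point $p$ is the class $g$ of the right-hand side in $Q\otimes C^\infty_p$, where $Q=E^2_k/DE^1_{k+1}$. By Lemma \ref{lem:exact}, $Q$ has projective dimension at most $2$. By the Auslander--Buchsbaum formula, its associated primes therefore have height at most $2$. The localization of $Q$ is free at any prime that does not contain all the maximal minors of $dF$, since there $D$ has a constant matrix in a suitable basis. Hence the zero set of each non-zero associated prime consists of codimension-two components of $S_p$.

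We have seen that $g$ vanishes formally at the points of $Z$. In case (i), Lemma \ref{lem:flat} in the Appendix gives $g=0$. A partition of unity then glues the local solutions of \eqref{eq:step}.

In case (ii) we work with analytic germs at $p$, so that $g\in Q$. If $g\ne0$, its support contains the zero set of an associated prime of $Q$. By (A), this zero set contains points of $Z$ arbitrarily close to $p$. At these points the germ of $g$ vanishes, by faithful flatness of completion, which is a contradiction. Thus $\beta$ has a prolongation by analytic germs. The series \eqref{eq:alpha} is then a well-defined formal form in $z-p$ and $b-F(p)$. Being closed, it equals $d_zU$ for a formal series $U(z,b)$. Substituting $b=F(z)$, we see that $u=U(z,F(z))$ solves \eqref{eq:lin}.
\end{proof}

\section{Smooth version}

The following criterion requires neither (A) nor (B).

\begin{proposition}\label{prop:sum}
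Suppose that $M$ is covered by analytic charts. Equation \eqref{eq:lin} has a smooth solution near $\Lambda$ if and only if, on some neighborhood of $\Lambda$, the form $\beta$ has a smooth prolongation all of whose terms have zero integrals over all loops in the fibers.
\end{proposition}

For necessity, take $\beta_{e_j}=-dv_j$ and $\beta_I=0$ for $|I|\ge2$. The rest of this section proves sufficiency.

Replace $M$ by the given neighborhood. Fix a Riemannian metric, a compact neighborhood $K$ of $\Lambda$, and a compact neighborhood $K'$ of $K$. By Borel's lemma with parameters, there is a smooth family of 1-forms $\alpha_b(z)$ whose expansion along the graph $\{b=F(z)\}$ is \eqref{eq:alpha}. Then $d_z\alpha$ is flat along the graph, and $\D_b^I\alpha=\beta_I$ on it.

\begin{lemma}\label{lem:period}
For all $I$ and $N$ there is a constant $C$ with the following property. If $\varepsilon$ is small and $\gamma\subset K'$ is a loop of length $\ell$ on which $|F-b|\le\varepsilon$, then
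$$
\Bigl|\oint_\gamma\D_b^I\alpha_b\Bigr|\le C\varepsilon^N(1+\ell).
$$
\end{lemma}

\begin{proof}
Cover $K'$ by finitely many closed cubes in analytic charts, and enlarge the cubes slightly. Apply Lemma \ref{lem:loj} of the Appendix to the restriction of $F$ to the disjoint union of the enlarged cubes. It provides a value $b'$ and numbers $\varepsilon\le r\le R=O(\varepsilon^\nu)$, $\nu>0$, with $|b-b'|\le R$.

Cut $\gamma$ into at most $1+\ell/\varepsilon$ arcs of length at most $\varepsilon$. Each cut point can be moved by $O(r)$ into $F^{-1}(b')$. Two consecutive new points lie in a common enlarged cube at distance at most $\kappa r$, where $\kappa$ depends only on the charts. Using this $\kappa$ in Lemma \ref{lem:loj}, we join them in $F^{-1}(b')$ by a path of diameter $O(R)$ and length $O(1)$.

We obtain a loop $\gamma'\subset F^{-1}(b')$, over which every $\D_b^J\alpha_{b'}$ has zero integral. The difference $\gamma-\gamma'$ is a sum of at most $1+\ell/\varepsilon$ small loops. Each of them bounds a cone of area $O(1)$ in a chart, and $|F-b'|=O(R)$ on this cone. By Stokes' theorem and the flatness of $d_z\alpha$,
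$$
\oint_\gamma\D_b^J\alpha_{b'}=O\bigl(R^L(1+\ell/\varepsilon)\bigr)\qquad\text{for all }J,L.
$$
It remains to expand $\D_b^I\alpha_b$ at $b'$ to order $L$. The remainder contributes $O(R^L\ell)$, and $L$ is arbitrary.
\end{proof}

We now construct approximate primitives. Put
$$
W(\varepsilon)=\{(z,b):\ \operatorname{dist}(z,K)\le\varepsilon,\ |F(z)-b|\le\varepsilon\}.
$$

\begin{lemma}\label{lem:T}
There are a constant $A\ge2$ and linear operators $T_\varepsilon$, defined for small $\varepsilon$ and taking smooth families of 1-forms $e_b(z)$ to smooth functions on $M\times\R^n$, such that for every $k$:
\begin{itemize}
\item[(i)] $\|T_\varepsilon e\|_{C^k}\le C_k\varepsilon^{-m_k}\|e\|_{C^k(W(A\varepsilon))}$, with $C_k,m_k$ independent of $\varepsilon$;
\item[(ii)] $d_zT_\varepsilon d_zU=d_zU$ near $W(\varepsilon)$, for every smooth function $U(z,b)$;
\item[(iii)] $\|\alpha-d_zT_\varepsilon\alpha\|_{C^k(W(\varepsilon))}=O(\varepsilon^\infty)$.
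\end{itemize}
\end{lemma}

\begin{proof}
Choose a maximal $\varepsilon$-separated set $\{z_a\}$ in the closed $\varepsilon$-neighborhood of $K$. It has $O(\varepsilon^{-2n})$ points. Let $B_a$ be the ball of radius $2\varepsilon$ about $z_a$, and choose functions $\psi_a$ supported in $B_a$ whose sum is $1$ near that neighborhood. Let $\chi_c$ be a partition of unity on $\R^n$, with $\chi_c$ supported within $O(\varepsilon)$ of a point $b_c$. Both families can be chosen with bounded overlap and with $k$-th derivatives $O(\varepsilon^{-k})$.

There is a constant $A_1$ such that, for $(z,b)$ near $W(\varepsilon)$, the conditions $z\in B_a$ and $b\in\operatorname{supp}\chi_c$ imply $|F(z_a)-b_c|\le A_1\varepsilon$. Let $G_c$ be the graph whose vertices are the $z_a$ satisfying this inequality. Two vertices are joined by the shortest geodesic when their balls meet. Choose a rooted spanning tree in each component of $G_c$.

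For $z_a\in G_c$ and $z\in B_a$, let $P_{c,a}(z,b)$ be the integral of $e_b$ from the root to $z_a$ along the tree, and then along the geodesic to $z$. Set
$$
T_\varepsilon e=\sum_c\sum_{z_a\in G_c}\chi_c(b)\,\psi_a(z)\,P_{c,a}(z,b).
$$
For $b\in\operatorname{supp}\chi_c$, all these paths lie in $W(A\varepsilon)$ for a fixed $A$, and they have length $O(\varepsilon^{1-2n})$. This proves (i).

Near $W(\varepsilon)$ we have
$$
d_zT_\varepsilon e-e=\sum_{c,a}\chi_c\psi_a\,(d_zP_{c,a}-e)+\sum_{c,a,a'}\chi_c\psi_{a'}\,(P_{c,a}-P_{c,a'})\,d\psi_a .
$$
In each non-zero term of the second sum, $z_a$ and $z_{a'}$ have the same root. So for $e=d_zU$ all the brackets vanish, which gives (ii).

Let $e=\alpha$. The homotopy formula on $B_a$ expresses $d_zP_{c,a}-\alpha$ through $d_z\alpha$. Hence it is $O(\varepsilon^\infty)$ with all derivatives, and so is $d_z(P_{c,a}-P_{c,a'})$. Finally, $P_{c,a}-P_{c,a'}$ is the integral of $\alpha_b$ over a loop of length $O(\varepsilon^{1-2n})$ on which $|F-b|\le A\varepsilon$. By Lemma \ref{lem:period}, it is $O(\varepsilon^\infty)$ together with its derivatives in $b$. This proves (iii).
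\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $\varepsilon_j=A^{-j}\varepsilon_0$ with $\varepsilon_0$ small, and define
$$
U_{-1}=0,\qquad U_j=U_{j-1}+T_{\varepsilon_j}(\alpha-d_zU_{j-1}).
$$
By (ii), near $W(\varepsilon_j)$ we have
$$
\alpha-d_zU_j=\alpha-d_zT_{\varepsilon_j}\alpha ,
$$
so errors do not accumulate. By (iii), this form is $O(\varepsilon_j^\infty)$ in every norm $C^k(W(\varepsilon_j))$. Since $A\varepsilon_{j+1}=\varepsilon_j$, property (i) gives $\|U_{j+1}-U_j\|_{C^k}=O(\varepsilon_j^\infty)$.

Thus $U_j$ converges to a smooth function $U$, and $d_zU=\beta$ at the points $(z,F(z))$ with $z\in K$. The functions $u=U(z,F(z))$ and $v_j=-(\D_{b_j}U)(z,F(z))$ solve \eqref{eq:lin} on $K$.
\end{proof}

\section{Local and semi-local invariants}

We can now prove the main result, in two versions.

\begin{thm}\label{th:smooth}
Suppose that {\rm(A)} holds on $M$ and {\rm(B)} holds for every fiber in $M$. If two smooth symplectic forms $\Omega$ and $\wt\Omega$ have the same actions, then there is a smooth diffeomorphism $\Phi$ between neighborhoods of $\Lambda$ which keeps each point in its fiber and satisfies $\Phi^*\wt\Omega=\Omega$.
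\end{thm}

\begin{proof}
By Proposition \ref{prop:prol}, the form $\beta$ in \eqref{eq:same} has a prolongation. Its terms satisfy $d\beta_I\in\dF$ and have zero integrals over regular loops. By (B), they have zero integrals over all loops in the fibers. Now apply Propositions \ref{prop:sum} and \ref{prop:shift}.
\end{proof}

In the analytic category, the hypotheses are needed only on $\Lambda$.

\begin{thm}\label{th:an}
Let $M$, $F$, $\Omega$ and $\wt\Omega$ be real-analytic. Suppose that {\rm(A)} holds at the points of $\Lambda$ and {\rm(B)} holds for $\Lambda$. If the two forms have the same actions, then a diffeomorphism $\Phi$ as above exists and can be chosen real-analytic.
\end{thm}

We use two theorems of Malgrange \cite{Ma77}. Let $\omega_1,\dots,\omega_m$ be germs of holomorphic 1-forms whose exterior product vanishes only in codimension at least $2$.
\begin{itemize}
\item[(M1)] If the formal module spanned by the $\omega_i$ is spanned by the differentials of $m$ formal series, then the holomorphic module is spanned by the differentials of $m$ holomorphic functions.
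\item[(M2)] If $\omega_i=df_i$ and a holomorphic germ $w$ satisfies $dw\wedge df_1\wedge\dots\wedge df_m=0$, then $w$ is a holomorphic function of $f_1,\dots,f_m$.
\end{itemize}

\begin{proof}
By the analytic de Rham theorem, we may make $\beta$ analytic by adding an exact form. By Proposition \ref{prop:prol}, it is formally exact at each $p\in\Lambda$. Hence (M1) applies to the forms $dF_1,\dots,dF_n,\ dt-\beta$, where $t$ is an additional variable. One of the resulting functions $G$ satisfies
$$
dG=a\,(dt-\beta)+\sum c_j\,dF_j,\qquad a(p,0)\ne0 .
$$
Restrict this identity to the level of $G$ through $(p,0)$, which is a graph $t=u(z)$, and take real parts. We get an analytic solution of \eqref{eq:lin} near $p$.

By (M2), two such solutions $u$ differ near a point of $\Lambda$ by $\phi(F)$, where $\phi$ is a uniquely determined analytic germ at $F(\Lambda)$. By compactness, a small neighborhood $U$ of $\Lambda$ has a finite open cover $\{U_a\}$ with solutions $u_a$ such that $u_a-u_{a'}=\phi_{aa'}(F)$ on $U_a\cap U_{a'}$. Here all the $\phi_{aa'}$ are analytic on one ball containing $F(U)$.

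This cocycle defines a homomorphism $\mu$ from $H_1(U)$ to the analytic functions on the ball. For a loop $\gamma\subset F^{-1}(b)$ we have $\mu(\gamma)(b)=\pm\oint_\gamma\beta$. A regular loop can be moved to all nearby levels, so $\mu(\gamma)\equiv0$ for such a loop. Apply (B) to closed forms representing the classes $\mu(\cdot)(b)\in H^1(U,\R)$. It shows that $\mu$ vanishes on loops in $\Lambda$.

Since $\Lambda$ is triangulable, the cocycle is therefore trivial on a smaller neighborhood. After correction by functions of $F$, the $u_a$ agree there. Then the coefficients $v_j$ agree too, and Proposition \ref{prop:shift} applies.
\end{proof}

\begin{cor}
Let $\Lambda$ be a compact fiber satisfying the hypotheses of Theorem \ref{th:smooth} (respectively \ref{th:an}). Let $\Psi$ be a smooth (analytic) fiberwise diffeomorphism from $M$ to the phase space of another integrable system. If $\Psi$ preserves the integrals of some primitives of the symplectic forms over regular loops, then near $\Lambda$ there is a smooth (analytic) symplectomorphism inducing the same correspondence of fibers.
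\end{cor}

\begin{proof}
Let $\wt\Omega$ be the pull-back of the second form by $\Psi$, and take $\Psi\circ\Phi$.
\end{proof}

\section{Parabolic orbits with resonances and versal singularities}\label{sec:ex}

A {\it parabolic orbit with resonance of order $s$} (see \cite{Kal}, \cite[Section 4.1]{Ku20}) is the orbit $z=\lambda=0$ of $F=(\lambda,H)$ on $(D^2\times D^1\times S^1)/\Z_s$. The group acts faithfully by rotations on $z=x+iy\in D^2$ and on $\varphi\in S^1$, and
$$
H=\begin{cases}
x^2+y^3+\lambda y,& s=1,\\
x^2\pm y^4+\lambda y^2,& s=2,\\
\Re z^3+\lambda|z|^2,& s=3,\\
\Re z^s+a(\lambda)|z|^4+\lambda|z|^2,& s\ge4 .
\end{cases}
$$
Here $a$ is smooth or analytic, with $a(0)^2\ne1$ for $s=4$ and $a(0)\ne0$ for $s\ge5$. As usual in this setting (compare \cite{Zung}), the shift of $\varphi$ is a Hamiltonian circle action, defined on the whole neighborhood under consideration.

\begin{thm}\label{th:kal}
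Let $\Omega$ and $\wt\Omega$ have the same actions near $\Lambda$. Then a diffeomorphism $\Phi$ with $F\circ\Phi=F$ and $\Phi^*\wt\Omega=\Omega$ exists near $\Lambda$, in the smooth and in the analytic category, in the following cases:
\begin{itemize}
\item[(i)] $\Lambda$ is a compact fiber whose only singular orbit is a parabolic orbit with resonance;
\item[(ii)] $\Lambda$ is such an orbit, except for $H=x^2-y^4+\lambda y^2$ in the smooth category.
\end{itemize}
In the exceptional case, $\Phi$ need not exist.
\end{thm}

\begin{proof}
We first make $H$ polynomial. For $s\ge5$, rescaling $z$, $H$ and $\lambda$ by functions of $\lambda$ gives $a=\pm1$. For $s=4$, write $a=a_0+a_1\lambda+\lambda^2\rho(\lambda)$, and let $H_t$ be obtained by replacing $\rho$ with $t\rho$. For $E=x\D_x+y\D_y$ we have $\lambda|z|^2=2H_t-\frac12EH_t$. Therefore
$$
\D_tH_t=\rho\lambda^2|z|^4=4\rho H_t^2+\rho\,\bigl(\tfrac14EH_t-2H_t\bigr)\,EH_t .
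$$
Integrating the field $4\rho h^2\D_h$ in the target and $-\rho(\frac14EH_t-2H_t)E$ in the source, we see that $H_1$ and $H_0$ are equivariantly left-right equivalent. So we may take $\rho=0$.

Next we describe the critical points of $H(\cdot,\lambda)$. For $s\le2$ they form a parabola, together with the line $z=0$ when $s=2$. For $s\ge3$, the complex critical equations imply $z^s=\bar z^s$. They define the line $z=0$ and one curve over each of the $s$ real lines $\Im z^s=0$. In terms of a linear coordinate $r$ on such a line, this curve is
$$
\pm sr^{s-2}+4ar^2+2\lambda=0\qquad(\text{with } a=0\text{ for }s=3).
$$
In all cases, $S$ is locally the complexification of a union of smooth real curves, multiplied by the $\varphi$-line. The points of these curves with $\lambda\ne0$ are dense in them and are non-degenerate. For each $\lambda$, the saddles form at most one $\Z_s$-orbit. For $s\ge3$, they lie on the rays where $\Re z^s$ and $\lambda$ have opposite signs.

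(i) Modulo the circle action, a nearby singular fiber is a point or a graph with one vertex. Every edge leaves the vertex along an outgoing separatrix and returns along an incoming one. Hence all hyperbolic points are simple, and (A) holds.

The lifts of these two separatrices to $D^2$ can be chosen to bound a sector. This is clear at a saddle, and at the degenerate point it follows because $\Z_s$ acts transitively on the incoming separatrices. So each edge lifts to a limit of regular loops of bounded length. These loops and an orbit of the circle action span the real first homology of the fiber, which gives (B).

(ii) Take $D^1$ small compared with $D^2$. A multiple of any loop in a fiber lifts to the product of a planar graph with $S^1$. The homology of this product is spanned by $S^1$ and the boundaries of the bounded faces, which are limits of regular loops. This gives (B) for the fibers, and (B) for the orbit is clear.

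For $s\le2$, the phase portraits show that every saddle is simple, except the origin for $H=x^2-y^4+\lambda y^2$ and $\lambda<0$. Let $s\ge3$ and $\lambda>0$, and suppose there are saddles, with $|z|=r_0$ and $H=h_0$. Then $H$ increases strictly along the radii of the disc $|z|\le r_0$. On its boundary $H\ge h_0$, with equality only at the saddles. So the saddles are the vertices of a separatrix polygon around the origin, whose sides become homoclinic paths in the quotient. For $\lambda<0$ the inequalities are reversed.

Thus (A) holds on $M$ in all cases but the exceptional one. In that case it still holds on $\Lambda$, since the line $z=0$ contains elliptic points with $\lambda>0$. Theorems \ref{th:smooth} and \ref{th:an} now give (i) and (ii).

In the exceptional case, put
$$
\Omega=dx\wedge dy+d\lambda\wedge d\varphi,\qquad \wt\Omega=\Omega+\tfrac12\,d\bigl(f(\lambda)(x\,dy-y\,dx)\bigr),
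$$
where $f=0$ for $\lambda\ge0$ and $f=e^{-1/\lambda^2}$ for $\lambda<0$. For $\lambda<0$ there are no closed level curves in $D^2$, so the actions are the same. But the non-zero eigenvalues of the Hamiltonian field of $H$ at $z=0$, $\lambda<0$, differ by the factor $1+f(\lambda)$. Hence $\Phi$ does not exist.
\end{proof}

Now let $M=\Sigma\times D^{n-1}\times T^{n-1}$, where $\Sigma$ is an oriented surface, and let $F=(\lambda,H_\lambda(z))$. This is the general form of a neighborhood of a corank-one fiber with a free Hamiltonian $T^{n-1}$-action. We call $H_\lambda$ {\it versal} at a finite set of critical points of $H_0$ if $1$ and the derivatives $\D H/\D\lambda_i$ span the direct sum of the local (Milnor) algebras of these points.

\begin{thm}\label{th:versal}
Let $\Gamma$ be a compact component of a level of $H_0$ with finitely many critical points, and let $H_\lambda$ be versal at the set of these points. Then the hypotheses of Theorem \ref{th:smooth}, and of Theorem \ref{th:an} if $H$ is analytic, hold near the fiber $\Gamma\times\{0\}\times T^{n-1}$.

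In the analytic case, Theorem \ref{th:an} also applies to the orbit over any single degenerate critical point at which $H_\lambda$ is versal, with no assumption on $\Gamma$.
\end{thm}

\begin{proof}
By the versality theorem \cite[Section 8]{AGV}, after one change of coordinates on the base, $F$ is polynomial in suitable charts at all the critical points. In these charts $S$ is the complexification of a real manifold of codimension $2$. For generic $\lambda$, the critical points are non-degenerate and have distinct values. Such points are dense in the real critical manifold, because it projects finitely to the $\lambda$-space. Each of them is the only vertex of a compact level component, so it is simple. This proves (A).

To prove (B), let $\Gamma_1$ be a singular component of a level $H_\lambda=h$ near $\Gamma$. Versality is an open condition, so it holds at the vertices of $\Gamma_1$. We deform the real branches separately, in the spirit of A'Campo \cite{AC}. At each vertex write $H_\lambda-h=f_0f_1\cdots f_m$, where $f_1,\dots,f_m$ define the real branches and $f_0$ has no real zero other than the vertex. Replace each $f_i(z)$ by $f_i(z-\tau_i)$.

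Two branches can be made to cross transversally by bringing together two regular points with different tangent directions. So the union of the shifted branches is connected for an open set of $\tau$ accumulating at $0$. For generic $\tau$ in this set, the branches meet only in pairs, transversally and at regular points, and they avoid the zero of the shifted $f_0$. By versality, the curves obtained at all the vertices occur in a single nearby level $\Gamma_2$, up to diffeomorphisms close to the identity.

By connectedness, every cycle of $\Gamma_1$ is a limit of cycles of $\Gamma_2$ as $\tau\to0$. Their lengths are bounded, since near the vertices they lie on algebraic curves of bounded degree.

Orient $\Gamma_2$ as a level of a function on an oriented surface. Each non-isolated vertex has one or two incoming edges and as many outgoing ones. Hence $H_1(\Gamma_2)$ is spanned by simple oriented cycles. Such a cycle passes through a vertex at most once, along two adjacent half-branches. By versality, the vertices can be smoothed independently so as to join these half-branches. So the cycle is a limit of regular loops. The cycles of $T^{n-1}$ are also such limits, and (B) follows.

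For the last assertion, (B) is clear. A degenerate quadratic form in two variables is semidefinite, so one of the functions $H_0\pm\varepsilon|z|^2$ has a non-degenerate extremum at the given point. By versality, the smooth germ $S_p$ contains elliptic points arbitrarily close to $p$, which is (A).
\end{proof}

\begin{proposition}
Among fibrations with compact fibers, the hypotheses of Theorem \ref{th:smooth} are preserved by direct products and by quotients by free actions of finite groups preserving $F$. They hold near a focus-focus fiber with one singular point.
\end{proposition}

\begin{proof}
The critical set of a product is $(S_1\times M_2)\cup(M_1\times S_2)$, and the product of a simple point and a regular point is simple. This gives (A). A loop in a product fiber is homologous to a sum of loops $\gamma_1\times\{p_2\}$ and $\{p_1\}\times\gamma_2$. Approximate $p_1$ and $p_2$ by regular points and apply (B) to the factors.

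In a quotient, simple points project to simple points, and a multiple of each loop lifts. Finally, the singular point of a once-pinched torus is simple. The first homology of this torus is generated by the homoclinic loop, which is a limit of regular loops by the construction in Proposition \ref{prop:simple}.
\end{proof}

The symplectic forms on such a product are not assumed to be products.

\begin{rem}
Neither hypothesis can be omitted, in either category. For $H=x^2+y^{2\ell}$, $\ell\ge2$, condition (B) holds, (A) fails, and the conclusion is false \cite{MV}.

For an example of the opposite kind, take on $T^2\times D^1\times S^1$
$$
H=\cos x+(1+\lambda^2)\cos y,\qquad \Omega=dx\wedge dy+d\lambda\wedge d\varphi,\qquad \wt\Omega=\Omega+\varepsilon\,dH\wedge dy,
$$
with $F=(\lambda,H)$ and $0<\varepsilon<1$. For $\lambda\ne0$ the two saddles lie on different levels, so (A) holds. The form $dy$ has zero integrals over regular loops, so the actions are the same.

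The reduced level $H=\lambda=0$ has four simple oriented cycles, homologous to the coordinate circles with both orientations. Cut such a cycle on both sides of each saddle, at displacement vectors $\xi,\xi'$. To the time spent on the remaining arcs add $\log|\omega(\xi,\xi')|$ for each saddle, where $\omega$ is the reduced form. Since the eigenvalues at the saddles are $\pm1$, the result has a limit as $\xi,\xi'\to0$. The collection of these four limits is invariant under $F$-preserving symplectomorphisms. For $\Omega$ they have a common value $\tau$, by symmetry. For $\wt\Omega$ they are $\tau,\ \tau,\ \tau\pm2\pi\varepsilon$. So $\Phi$ does not exist.

We do not claim that (A) and (B) are necessary for each individual fibration.
\end{rem}

\section{Appendix}

Here we prove the two technical lemmas used above. From \cite[Chapters V, VI]{Ma66} we use three facts: the smooth preparation theorem; the flatness of $C^\infty_p$ over $\OO_p$; and the theorem that a smooth function lies in the ideal generated by finitely many analytic functions if its Taylor series does so at every point. We also use the fact that a prime ideal of $\OO_p$ remains prime in $\wh\OO_p$ \cite{Ruiz}. Finitely generated $\OO_p$-modules are extended to coherent sheaves near $p$, and $V(P)$ is the complex zero set of an ideal $P$.

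\begin{lemma}\label{lem:flat}
Let $Z$ be a dense subset of an open set in $\R^d$, and let $S$ be a complex analytic set of codimension at least $2$ defined near this open set. Suppose that at each real point $p'$, every codimension-two component of $S_{p'}$ contains points of $Z$ arbitrarily close to $p'$.

Let $Q$ be a finitely generated $\OO_p$-module such that, for each non-zero associated prime $P$, the set $V(P)$ consists of codimension-two components of $S_p$. If $g\in Q\otimes C^\infty_p$ vanishes formally at all points of $Z$ near $p$, then $g=0$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $P\subset\OO_p$ be a prime ideal and $g$ a smooth function. Suppose that $\hat g_q\in P\wh\OO_q$ for a sequence of real points $q\to p$ in $V(P)$. We claim that $\hat g_p\in P\wh\OO_p$.

By Noether normalization, $\OO_p/P$ is a finite extension of a ring $\OO'$ of convergent series in part of the coordinates, denoted $x'$. Let $m_i$ generate it as an $\OO'$-module. By the preparation theorem,
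$$
g\equiv\sum g_i(x')\,m_i \pmod{PC^\infty_p}
$$
with smooth $g_i$. For indeterminates $y_i$, let $N(y,x')$ be the norm of $\sum y_im_i$ with respect to the extension of fraction fields. Since $\OO'[y]$ is integrally closed, the characteristic polynomial of $\sum y_im_i$ has coefficients in $\OO'[y]$. By the Cayley--Hamilton theorem, $N$ is divisible by $\sum y_im_i$ in $(\OO_p/P)[y]$.

Hence the smooth function $w(x')=N((g_i(x')),x')$ lies in the ideal generated by $g$ and $P$, and $\hat w_q\in P\wh\OO_q$ along our sequence. The set $V(P)$ has pure dimension and is finite over the $x'$-space. So $\R[[x'-x'(q)]]$ injects into $\wh\OO_q/P\wh\OO_q$, and $w$ is flat at $x'(q)$. By continuity, it is flat at $x'(p)$. But its Taylor series there is the norm of $\hat g_p$ in the integral domain $\wh\OO_p/P\wh\OO_p$. This proves the claim.

{\it Step 2.} Let $P$ be an associated prime of $Q$, and suppose that $\hat g_q\in P\wh\OO_q$ for all $q\in Z$ near $p$. We claim that $g\in PC^\infty_p$. For $P=0$, this follows from the density of $Z$. Otherwise, at each nearby real point $p'\in V(P)$, the ideal $P\OO_{p'}$ is radical by Cartan's coherence theorem, and its minimal primes define codimension-two components of $S_{p'}$. Step 1 applies to each of them. By flatness, $\hat g_{p'}\in P\wh\OO_{p'}$. This holds at all $p'$ near $p$, so $g\in PC^\infty_p$.

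{\it Step 3.} The module $Q$ has a finite filtration $Q=Q_0\supset Q_1\supset\dots\supset0$ in which each $Q_i/Q_{i+1}$ embeds in some $(\OO_p/P)^r$, with $P$ associated to $Q$. To obtain it, embed $Q$ in a direct sum of coprimary quotients $Q'$, and filter each of these by $Q'\cap P^iQ'_P$.

Suppose that $g\in Q_i\otimes C^\infty_p$. By flatness of completion, $g$ vanishes formally on $Z$ as a section of $Q_i$. By Step 2, its image in $(C^\infty_p/PC^\infty_p)^r$ is zero. By flatness of $C^\infty_p$, we get $g\in Q_{i+1}\otimes C^\infty_p$. Induction gives $g=0$.
\end{proof}

For the second lemma we use standard properties of globally subanalytic sets, which we call definable: cell decomposition, Hardt triviality, definable choice and the \L ojasiewicz inequality \cite{DM}.

\begin{lemma}\label{lem:loj}
Let $X\subset\R^d$ be a finite union of closed cubes, let $f$ be an analytic map from a neighborhood of $X$ to $\R^n$, and let $\kappa\ge1$. Put $X_b=X\cap f^{-1}(b)$. There are $C,\nu>0$ with the following property. For every small $\varepsilon$ and every $b$ within $\varepsilon$ of $f(X)$, there are $b'$ and $\varepsilon\le r\le R\le C\varepsilon^\nu$, with $|b-b'|\le R$, such that:
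\begin{itemize}
\item[(i)] every $z\in X$ with $|f(z)-b|\le\varepsilon$ is within distance $r$ of $X_{b'}$;
\item[(ii)] any $z,z'\in X_{b'}$ with $|z-z'|\le\kappa r$ lie in the same connected component of $X_{b'}\cap\overline B(z,R)$.
\end{itemize}
The points in {\rm(ii)} can be joined in this component by a piecewise smooth path of length at most $C$.
\end{lemma}

\begin{proof}
Let $R(b,\varepsilon)$ be the infimum of those $R$ for which there exist $b'$ and $r\in[\varepsilon,R]$ satisfying $|b-b'|\le R$, (i) and (ii). Put $\eta(\varepsilon)=\sup_bR(b,\varepsilon)$. By cell decomposition, lying in the same component is a definable relation in a definable family. So $\eta$ is definable, and by the \L ojasiewicz inequality it suffices to show that $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

Suppose instead that $R(b_k,\varepsilon_k)>R_0>0$, where $\varepsilon_k\to0$ and $b_k\to b'\in f(X)$. The set $X_{b'}$ is compact and locally connected, so (ii) holds with $R=R_0$ and some $r\le R_0$. By compactness of $X$, (i) holds with this $r$ for large $k$. This is a contradiction.

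Finally, by Hardt triviality and definable choice, the connecting paths can be chosen in one bounded definable family. Their coordinates have a uniformly bounded number of intervals of monotonicity, so their lengths are uniformly bounded. By Puiseux's theorem, each path has a piecewise analytic parametrization.
\end{proof}

\end{document}
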